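\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A sharp Berger-Coburn inequality]{A sharp Berger-Coburn inequality for the singular values of Hankel operators on the Segal-Bargmann space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a bounded symbol $f$ and a weighted Segal-Bargmann space on $\Cn$, we bound every singular value of $H_{\bar f}$ in terms of the singular values of $H_f$. The bound is a Calder\'on operator truncated at both ends. It is attained, up to a constant, for every non-increasing sequence with at most power-like decay. We deduce the smallest ideal that contains $H_{\bar f}$ whenever $H_f\in S_p$, in the range $0<p\le1$ where the Berger-Coburn phenomenon fails. For $n\ge2$ and $p<1$ it is the Lorentz ideal $S_{q,p}$ with $q=np/(n-1+p)$. We also find the order of the best constant for $1<p<\infty$, and all quasi-Banach ideals for which the phenomenon holds.
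\end{abstract}

\maketitle

\section{Introduction and main results}

Let $F^2$ be the Segal-Bargmann (or Fock) space of entire functions on $\Cn$ that are square-integrable for the Gaussian measure, and let $P$ be the orthogonal projection onto $F^2$. A bounded function $f$ defines the Hankel operator
$$
H_fg=(I-P)(fg),\qquad g\in F^2.
$$
This operator measures how far $f$ is from being analytic, so there is no local reason for it to control $H_{\bar f}$. Nevertheless, Berger and Coburn~\cite{BC} proved that $H_f$ and $H_{\bar f}$ are compact at the same time. The Berger-Coburn phenomenon is said to hold for an operator ideal if, for all $f\in L^\infty$, the ideal contains $H_{\bar f}$ whenever it contains $H_f$.

Bauer~\cite{Bauer} established the phenomenon for the Hilbert-Schmidt class. Hu and Virtanen~\cite{HV,HVc} established it for the Schatten classes $S_p$, $1<p<\infty$, on weighted spaces. Their result was extended to weak Schatten classes by Fan, Wang and Zeng~\cite{FWZ}, and to approximation ideals of operators between $L^p$-type spaces by Liu, Wang and Xia~\cite{LWX}. On the other hand, the phenomenon fails for $S_p$ when $0<p\le1$; see \cite{Xia23,HV2} for $n=1$ and \cite{LWX} for all $n$. For symmetrically normed ideals on $F^2$ other than the compact operators, J.~Xia~\cite{Xia26} recently showed that it holds exactly when the Boyd indices are nontrivial.

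These results decide whether a given class is preserved. In this paper we ask the finer question of how large the singular values of $H_{\bar f}$ can be when those of $H_f$ are prescribed, and we answer it up to a constant factor. The answer depends on the dimension, in a way that cannot be seen from the list of preserved ideals.

\subsection{Main results}
We work with the weights of~\cite{HV}. Thus $\varphi\in C^2(\Cn)$ is real valued and $\mathrm i\partial\dbar\varphi\simeq\omega_0$, which means that $\mathrm i\partial\dbar\varphi$ lies between two positive constant multiples of $\omega_0=\mathrm i\partial\dbar|z|^2$. Let $L^2(\varphi)=L^2(\Cn,e^{-2\varphi}dv)$, where $dv$ is Lebesgue measure. Let $F^2(\varphi)$ be its subspace of entire functions and $P$ the orthogonal projection onto it, and define $H_f:F^2(\varphi)\to L^2(\varphi)$ as above. Singular values are numbered $s_1\ge s_2\ge\cdots$.

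Let $\sigma=(\sigma_j)_{j\ge1}$ be a non-increasing sequence in $(0,1]$. For $0<\delta\le\frac12$ put
\begin{equation}\label{sharp}
\sigma^\#_k(\delta)=\sum_{\delta k^{1-1/n}\le j\le k/\sigma_k}\frac{\sigma_j}{\max\{j,k\}},\qquad k\ge1 .
\end{equation}
If the sum were taken over all $j$, this would be the discrete Calder\'on operator; see~\cite{BS}.

\begin{theorem}\label{upper}
Suppose that $\mathrm i\partial\dbar\varphi\simeq\omega_0$. There are constants $C$ and $\delta\in(0,\frac12]$, depending only on $n$ and $\varphi$, with the following property. If $\sigma$ is a non-increasing sequence in $(0,1]$, $\|f\|_{L^\infty}\le1$, and $s_j(H_f)\le\sigma_j$ for all $j$, then
$$
s_k(H_{\bar f})\le C\sigma_k^\#(\delta)\qquad\text{for all }k\ge1 .
$$
\end{theorem}

When $f$ is not constant, $H_f$ has infinite rank and we may take $\sigma_j=s_j(H_f)$. In particular, every $f\in L^\infty$ satisfies
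\begin{equation}\label{linear}
s_k(H_{\bar f})\le\frac Ck\sum_{\delta k^{1-1/n}\le j\le k}s_j(H_f)+C\sum_{j>k}\frac{s_j(H_f)}j .
\end{equation}

The upper limit in \eqref{sharp} is a quantitative form of Liouville's theorem. It gives $\sigma_k^\#\le\frac1k\sum_{j\le k}\sigma_j+\sigma_k\log(1/\sigma_k)$, so Theorem~\ref{upper} contains the compactness theorem of Berger and Coburn. The lower limit is a quantitative form of the Hartogs phenomenon: when $n\ge2$, the first $\delta k^{1-1/n}$ singular values of $H_f$ do not enter the bound for $s_k(H_{\bar f})$.

For $N\ge1$, call a non-increasing sequence $\sigma$ in $(0,1]$ \emph{$N$-regular} if $k^N\sigma_k$ is non-decreasing. Our second result shows that Theorem~\ref{upper} is sharp for every such sequence, with one symbol serving for all $k$.

\begin{theorem}\label{lower}
Suppose that $\mathrm i\partial\dbar\varphi\simeq\omega_0$, $N\ge1$ and $0<\delta\le\frac12$. There is a constant $c=c(n,\varphi,N,\delta)>0$ such that for every $N$-regular sequence $\sigma$ there is a symbol $f$ with $\|f\|_{L^\infty}\le1$,
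$$
s_k(H_f)\le\sigma_k\quad\text{and}\quad s_k(H_{\bar f})\ge c\,\sigma_k^\#(\delta)\qquad\text{for all }k\ge1 .
$$
\end{theorem}

We make no claim of sharpness for sequences that are not regular, such as $e^{-k}$. This costs nothing for quasi-Banach ideals, in which every singular value sequence has a regular majorant. For example, the two theorems give the optimal substitute for the Berger-Coburn phenomenon when $p\le1$.

\begin{corollary}\label{small-p}
Let $0<p\le1$. Let $\mathcal R_p$ be the class of operators $T$ for which the following quantity $\|T\|_{\mathcal R_p}$ is finite, where $t_k=s_k(T)$:
\begin{itemize}
\item[(A)] $\sup_k kt_k$, if $n=1$;
\item[(B)] $\big(\sum_kk^{p/q-1}t_k^p\big)^{1/p}$ with $q=\dfrac{np}{n-1+p}$, if $n\ge2$ and $p<1$;
\item[(C)] $t_1+\sum_{i\ge0}\max\{kt_k:2^{2^i}\le k<2^{2^{i+1}}\}$, if $n\ge2$ and $p=1$.
\end{itemize}
Then $\|H_{\bar f}\|_{\mathcal R_p}\le C_p\|H_f\|_{S_p}$ for all $f\in L^\infty$. Conversely, for every $T\in\mathcal R_p$ there is an $f\in L^\infty$ with $H_f\in S_p$ and $s_k(H_{\bar f})\ge s_k(T)$ for all $k$.
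\end{corollary}

The class in (B) is the Lorentz ideal $S_{q,p}$, and $p<q<1$. Hence, for $n\ge2$ and $p<1$, the implication $H_f\in S_p\Rightarrow H_{\bar f}\in S_r$ holds for all bounded $f$ if and only if $r\ge np/(n-1+p)$. In particular, $H_f\in S_p$ forces $H_{\bar f}$ to be of trace class, which is false in one variable.

\subsection{Outline and further results}
In the range covered by~\cite{HV}, we obtain the order of the best constant.

\begin{corollary}\label{constant}
For $1<p<\infty$, the least constant $C_p$ such that $\|H_{\bar f}\|_{S_p}\le C_p\|H_f\|_{S_p}$ for all $f\in L^\infty$ is comparable to $p^2/(p-1)$, with constants depending only on $n$ and $\varphi$.
\end{corollary}

For a symmetric quasi-Banach sequence space $E$ with Boyd indices $p_E\le q_E$ (see Section~\ref{ideals}), let $S_E$ be the class of operators whose singular value sequence lies in $E$. The next result is due to Xia~\cite{Xia26} for symmetrically normed ideals and the Gaussian weight.

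\begin{corollary}\label{boyd}
Let $E$ be a symmetric quasi-Banach sequence space with $\{0\}\ne E\subsetneq c_0$. The Berger-Coburn phenomenon holds for $S_E$ on $F^2(\varphi)$ if and only if $1<p_E\le q_E<\infty$.
\end{corollary}

Section~\ref{prelim} contains preliminaries. In Section~\ref{comparison} we relate singular values to the local distance to analytic functions, which was introduced by Luecking~\cite{Lu} and is the main tool of~\cite{HV}. Section~\ref{decomposition} contains the key step. We show that, apart from a small error, the symbol agrees with a function of small Lipschitz constant outside a set of measure much smaller than $k$. Theorems~\ref{upper} and~\ref{lower} are proved in Sections~\ref{proof-upper} and~\ref{proof-lower}, and the corollaries in Section~\ref{ideals}.

The idea of applying the Ahlfors-Beurling operator on complex lines comes from~\cite{HV}, where the coordinate lines are used. We use lines in all directions and discard those that meet the set where $f$ is far from analytic, as in the classical proof of the Hartogs extension theorem. The resulting decomposition is a Lipschitz truncation in the spirit of~\cite{AF}.

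\section{Preliminaries}\label{prelim}

Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $n$ and $\varphi$. We write $\|\cdot\|$ for the norm of $L^2(\varphi)$, $|X|$ for the measure of a set $X$, $\chi_X$ for its indicator, and $B(z,r)$ for the open ball. The balls $B(a,1)$ with $a$ in the lattice $\mathcal L=n^{-1/2}(\mathbb Z^n+\mathrm i\mathbb Z^n)$ cover $\Cn$.

\subsection{The reproducing kernel}
The reproducing kernel $K$ of $F^2(\varphi)$ satisfies the following estimates of Christ, Delin, and Schuster and Varolin; see \cite[Lemma~2.2]{HV} and the references there.

\begin{lemma}\label{kernel}
There are $\theta,r_0>0$ such that $|K(z,w)|\le Ce^{\varphi(z)+\varphi(w)-\theta|z-w|}$ for all $z,w$, and $|K(z,w)|\ge ce^{\varphi(z)+\varphi(w)}$ when $|z-w|<r_0$.
\end{lemma}

Replacing $\varphi$ and $f$ by $\varphi(t\,\cdot)$ and $f(t\,\cdot)$ changes $H_f$ by a unitary equivalence and changes $r_0$ to $r_0/t$. We therefore assume that $r_0\ge3$. The normalized kernel $\kappa_a=K(\cdot,a)/\sqrt{K(a,a)}$ then satisfies
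\begin{equation}\label{kappa}
|\kappa_a(z)|e^{-\varphi(z)}\le Ce^{-\theta|z-a|}\ \text{ on }\Cn,\qquad |\kappa_a|e^{-\varphi}\ge c\ \text{ on }B(a,3).
\end{equation}
Let $l\ge0$, and suppose that all derivatives of $g\in F^2(\varphi)$ of order less than $l$ vanish at $a$. The Schwarz lemma and the mean value inequality for $g/\kappa_a$ give
\begin{equation}\label{schwarz}
\sup_{B(a,1)}|g|e^{-\varphi}\le C2^{-l}\|ge^{-\varphi}\|_{L^2(B(a,3))}.
\end{equation}

\begin{lemma}\label{easy}
Let $u\in L^\infty$ and $g\in F^2(\varphi)$. Then
$$
\|ug\|\le C\sup_{a}\|u\|_{L^2(B(a,1))}\|g\|\qquad\text{and}\qquad\|H_ug\|\le C\Lip(u)\|g\| .
$$
\end{lemma}

\begin{proof}
For the first estimate, sum \eqref{schwarz} with $l=0$ over $\mathcal L$. For the second, apply Lemma~\ref{kernel} and Young's inequality to
$$
H_ug(z)=\int_{\Cn}(u(z)-u(w))K(z,w)g(w)e^{-2\varphi(w)}dv(w).\qedhere
$$
\end{proof}

If $u$ is smooth and $u$ and $\dbar u$ are bounded, then $H_ug$ is the solution of least norm of $\dbar h=g\dbar u$. H\"ormander's theorem (\cite{Ho}, or \cite[Lemma~2.3]{HV}) therefore yields
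\begin{equation}\label{hormander}
\|H_ug\|\le C\|g\dbar u\| .
\end{equation}

\subsection{The distance to analytic functions}
For $f\in L^\infty$ let
$$
G_r(f)(z)=\inf\{\|f-h\|_{L^2(B(z,r))}:h\text{ holomorphic on }B(z,r)\},\qquad G(f)=G_3(f).
$$
This function is continuous in $z$ and subadditive in $f$. Moreover $G_2(f)(a)\le G(f)(z)$ when $|z-a|<1$.

Fix a smooth radial function $\eta\ge0$ with support in $B(0,1)$ and integral $1$, and write $\tilde f=f*\eta$. Convolution with $\eta$ reproduces holomorphic functions. So $f-\tilde f=(f-h)-(f-h)*\eta$ and $\dbar\tilde f=(f-h)*\dbar\eta$ on $B(z,r)$ whenever $h$ is holomorphic on $B(z,r+1)$. It follows that
\begin{equation}\label{mollify}
\|f-\tilde f\|_{L^2(B(z,r))}+\sup_{B(z,r)}|\dbar\tilde f|\le CG_{r+1}(f)(z),\qquad r=1,2.
\end{equation}
Applying this to $\bar f$, with $\partial_1=\partial/\partial z_1$, we get
\begin{equation}\label{conj}
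|\partial_1\tilde f|\le CG(\bar f).
\end{equation}
For Lipschitz $f$, solving the $\dbar$-equation on a ball~\cite{Ho} gives
\begin{equation}\label{local-dbar}
G(f)(z)\le C\|\dbar f\|_{L^\infty(B(z,3))}.
\end{equation}

\subsection{Singular values}
For a bounded operator $T$ between Hilbert spaces,
$$
s_k(T)=\inf\{\|T-T'\|:\rank T'<k\}=\inf\{\|T|_V\|:\codim V<k\},
$$
and $\|T\|_{S_p}^p=\sum_ks_k(T)^p$. If $H_f$ has finite rank, then $fg$ is entire for some nonzero $g\in F^2(\varphi)$. Then $f$ is a bounded meromorphic function, hence constant. This justifies the remark after Theorem~\ref{upper}.

For $x>0$, the interval $[x,\lceil2x\rceil]$ contains at least $\lceil2x\rceil/2$ integers. Hence every non-increasing non-negative sequence satisfies
\begin{equation}\label{count}
\lceil2x\rceil\,\sigma_{\lceil2x\rceil}\le2\sum_{x\le j\le\lceil2x\rceil}\sigma_j .
\end{equation}

\section{Singular values and the distance to analytic functions}\label{comparison}

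The first two lemmas are variants of the comparisons between $s_k(H_f)$ and the rearrangement of $G(f)$ in~\cite{FWZ,LWX}. Their proofs use separated kernels, as in~\cite{HV}, and local Taylor expansions, as in~\cite{LWX}. We give the details because we need a covering statement and our weights are more general than those of~\cite{LWX}.

\begin{lemma}\label{cover}
There are constants $C_0$ and $R$ such that, for all $f\in L^\infty$ and $k\ge1$, the set $\{G(f)>C_0s_k(H_f)\}$ is covered by $k-1$ balls of radius $R$.
\end{lemma}

\begin{proof}
A set that is not covered by $k-1$ balls of radius $R$ contains $k$ points at mutual distances at least $R$. So it suffices to show, for a large fixed $R\ge6$, that any such points $a_1,\dots,a_k$ satisfy $s_k(H_f)\ge c\lambda$, where $\lambda=\min_jG(f)(a_j)$.

Let $g=\sum_ix_i\kappa_{a_i}$ with $x\in\C^k$. The balls $B_j=B(a_j,3)$ are disjoint. By \eqref{kappa}, on $B_j$ we have $g=\kappa_{a_j}(x_j+w_j)$, where $w_j$ is holomorphic and
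$$
|w_j|\le y_j:=C\sum_{i\ne j}|x_i|e^{-\theta|a_i-a_j|}.
$$
By the Schur test, $\|y\|_{\ell^2}\le\frac12\|x\|_{\ell^2}$ if $R$ is large. Since $|\langle\kappa_a,\kappa_b\rangle|\le Ce^{-\theta|a-b|}$, the same test gives $\|g\|\le C\|x\|_{\ell^2}$.

Let $u_j$ be the component of $f|_{B_j}$ orthogonal to the holomorphic functions in $L^2(B_j)$, so that $\|u_j\|_{L^2(B_j)}=G(f)(a_j)$. On $B_j$, the function $H_fg/\kappa_{a_j}$ differs from $x_ju_j+w_ju_j$ by a square-integrable holomorphic function. Therefore
$$
\|e^{-\varphi}H_fg\|_{L^2(B_j)}\ge c\,G(f)(a_j)(|x_j|-y_j)_+ .
$$
Summing the squares, we obtain $\|H_fg\|\ge c\lambda\|x\|_{\ell^2}\ge c\lambda\|g\|$. If $\lambda>0$, the first inequality shows that the functions $g$ form a space of dimension $k$, and the claim follows.
\end{proof}

\begin{lemma}\label{decay}
Let $\sigma$ be $N$-regular and $f\in L^\infty$. Suppose that $|\{G(f)>A\sigma_k\}|\le A(k-1)$ for all $k\ge1$. Then $s_k(H_f)\le C\sigma_k$ for all $k$, where $C=C(n,\varphi,N,A)$.
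\end{lemma}

\begin{proof}
By \eqref{hormander} and \eqref{mollify},
$$
\|H_fg\|^2\le C\big(\|(f-\tilde f)g\|^2+\|g\dbar\tilde f\|^2\big)\le C\sum_{a\in\mathcal L}G_2(f)(a)^2\sup_{B(a,1)}|g|^2e^{-2\varphi}.
$$
Fix $k$ and let $\lambda=2^bA\sigma_k$, where $b>0$ is chosen below. Let $l_a$ be the least integer $l\ge0$ with $G_2(f)(a)\le2^l\lambda$. Let $V$ consist of those $g$ whose derivatives of order less than $l_a$ vanish at $a$, for every $a\in\mathcal L$. By \eqref{schwarz}, $\|H_fg\|\le C\lambda\|g\|$ on $V$.

For $l\ge0$ and $j=\lceil2^{-(l+b)/N}k\rceil$, regularity gives $A\sigma_j\le2^l\lambda$. Hence
$$
\#\{a:l_a>l\}\le C|\{G(f)>A\sigma_j\}|\le CA\,2^{-(l+b)/N}k,
$$
and
$$
\codim V\le\sum_al_a^n\le CAk\sum_{l\ge0}(l+1)^{n-1}2^{-(l+b)/N}.
$$
This is less than $k$ if $b$ is large in terms of $n$, $\varphi$, $N$ and $A$.
\end{proof}

The next lemma deals with symbols of small support, regardless of their size.

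\begin{lemma}\label{support}
Suppose that $u\in L^\infty$ vanishes outside a set $X$ of finite measure. There is a subspace $V\subset F^2(\varphi)$ with $\codim V\le C|X|$ such that $\|ug\|\le\sqrt3\,\|H_ug\|$ for $g\in V$.
\end{lemma}

\begin{proof}
The positive operator $h\mapsto P(\chi_Xh)$ on $F^2(\varphi)$ has trace $\int_XK(z,z)e^{-2\varphi}dv\le C|X|$. Let $W$ be the span of its eigenvectors with eigenvalue greater than $\frac12$. Then $\dim W\le2C|X|$, and $\|h\|^2\le2\|\chi_{X^c}h\|^2$ for all $h\in F^2(\varphi)$ orthogonal to $W$.

Let $V=\{g:P(ug)\perp W\}$. For $g\in V$, the function $h=P(ug)$ equals $-H_ug$ outside $X$. Thus $\|h\|^2\le2\|H_ug\|^2$, and $\|ug\|^2=\|h\|^2+\|H_ug\|^2\le3\|H_ug\|^2$.
\end{proof}

\section{A decomposition theorem}\label{decomposition}

\subsection{Estimates on complex lines}
Fix $\rho\ge1$, and let $dA$ be area measure. For a bounded Borel function $u$ on $\C$ put
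$$
\cN(u)=\sup_{t>0}\frac1{t^2}\int_{|\zeta|<t}|u|\,dA+\sup_{1\le t\le\rho}\bigg|\int_{2t<|\zeta|<2\rho}\frac{u(\zeta)}{\zeta^2}\,dA(\zeta)\bigg| .
$$
The constants in this subsection do not depend on $\rho$.

\begin{lemma}\label{line}
Let $\phi\in C^1(\C)$ with $|\phi|\le1$ and $u=\dbar\phi$ bounded. Then, for $t\ge1$,
$$
\frac1{t^2}\int_{|w|<t}|\phi(w)-\phi(0)|\,dA(w)\le Ct\big(\cN(u)+\rho^{-1}\big).
$$
\end{lemma}

\begin{proof}
This is trivial for $t\ge\rho$. For $|w|<t<\rho$, the Cauchy-Pompeiu formula on the disc $|\zeta|<2\rho$ gives
$$
|\phi(w)-\phi(0)|\le\frac t\rho+\frac1\pi\bigg|\int_{|\zeta|<2\rho}\Big(\frac1{\zeta-w}-\frac1\zeta\Big)u(\zeta)\,dA(\zeta)\bigg| .
$$
For $|\zeta|>2t$ the kernel is $w\zeta^{-2}+O(t^2|\zeta|^{-3})$. A decomposition into dyadic annuli shows that this region contributes at most $Ct\cN(u)$, and also that $\int_{|\zeta|<2t}|u||\zeta|^{-1}dA\le Ct\cN(u)$. There remains the term $\int_{|\zeta|<2t}|u||\zeta-w|^{-1}dA$. Its mean over $|w|<t$ is at most $Ct^{-1}\int_{|\zeta|<2t}|u|\,dA\le Ct\cN(u)$.
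\end{proof}

For a unit vector $\xi\in\Cn$ and a bounded Borel function $U$ on $\Cn$, define
$$
\cN_\xi U(z)=\cN\big(\zeta\mapsto U(z+\zeta\xi)\big).
$$
This is sublinear in $U$ and jointly measurable in $(z,\xi)$. On each line parallel to $\xi$, it is dominated by a multiple of the Hardy-Littlewood maximal function plus the maximal truncation of the Ahlfors-Beurling operator. Both of these are of weak type $(1,1)$ on $\C$ and have $L^p$ norm at most $Cp$ for $2\le p<\infty$; see \cite[Sections 2.1 and 5.3]{Gr}. By Fubini's theorem,
\begin{equation}\label{CZ}
|\{\cN_\xi U>\lambda\}|\le\frac C\lambda\|U\|_{L^1},\qquad\|\cN_\xi U\|_{L^p}\le Cp\|U\|_{L^p}\quad(2\le p<\infty).
\end{equation}
It is also clear that $\cN_\xi U\le C\log(2\rho)\sup|U|$.

\begin{lemma}\label{layer}
If $|Y|\le k$, then
$$
\int_Y\cN_\xi U\,dv\le Ck\int_0^{\sup|U|}\log\Big(2+\min\Big\{\rho,\frac{|\{|U|>\lambda\}|}k\Big\}\Big)d\lambda .
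$$
\end{lemma}

\begin{proof}
Write $U=\int_0^{\sup|U|}U_\lambda\,d\lambda$, where $U_\lambda=(U/|U|)\chi_{\{|U|>\lambda\}}$. It suffices to estimate each $U_\lambda$. The pointwise bound gives $\int_Y\cN_\xi U_\lambda\,dv\le Ck\log(2\rho)$. If $S=|\{|U|>\lambda\}|/k$ is finite, H\"older's inequality and \eqref{CZ} with $p=2\log_2(2+S)$ give the bound $CkpS^{1/p}\le Ck\log(2+S)$.
\end{proof}

\subsection{The decomposition}

\begin{theorem}\label{decomp}
Let $f$ and $\sigma$ be as in Theorem~\ref{upper}. Let $0<\delta\le\frac12$, $k\ge1$ and $\Lambda=\sigma_k^\#(\delta)$. Then $f=f_1+f_2+f_3$, where the three functions are bounded,
$$
\Lip(f_1)+\sup_a\|f_2\|_{L^2(B(a,1))}\le C\Lambda/\delta,
$$
and $f_3$ vanishes outside a set of measure at most $C\delta k$. The constant $C$ depends only on $n$ and $\varphi$.
\end{theorem}

\begin{proof}
Put $m=\lceil2\delta k^{1-1/n}\rceil$, $l=\lceil2\delta k\rceil$ and $\rho=1/\sigma_k$, so that $m\le l\le k$. By \eqref{count} with $x=\delta k^{1-1/n}$, $\delta k$ and $k/2$,
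\begin{equation}\label{three}
m\sigma_m\le2k\Lambda,\qquad\sigma_l\le\Lambda/\delta,\qquad\sigma_k\le2\Lambda .
\end{equation}
The open sets $\Omega_j=\{G(f)>C_0\sigma_j\}$ increase with $j$. By Lemma~\ref{cover}, $\Omega_j$ is covered by $j-1$ balls of radius $R$, so $|\Omega_j|\le C(j-1)$. For a unit vector $\xi$ let
$$
U_\xi=\chi_{\Omega_m^c}\sum_{i=1}^n\bar\xi_i\frac{\partial\tilde f}{\partial\bar z_i}.
$$
By \eqref{mollify}, $|U_\xi|\le CG(f)$. So there is a $C_1$ such that $|U_\xi|\le C_1\sigma_j$ outside $\Omega_j$, for every $j$.

\smallskip
\textbf{Step 1.} We claim that there is a $C_2$ such that, for every $\xi$,
\begin{equation}\label{step1}
|\{\cN_\xi U_\xi>C_2\Lambda/\delta\}|\le\delta k .
\end{equation}
Split $U_\xi$ into $U'=\chi_{\Omega_k}U_\xi$ and $U''=\chi_{\Omega_k^c}U_\xi$. Summation by parts and \eqref{three} give
$$
\|U'\|_{L^1}\le C_1\sum_{m\le j<k}\sigma_j|\Omega_{j+1}\setminus\Omega_j|\le C\Big(m\sigma_m+\sum_{m<j<k}\sigma_j\Big)\le Ck\Lambda .
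$$
By \eqref{CZ}, the set $\{\cN_\xi U'>C_2\Lambda/(2\delta)\}$ has measure at most $\delta k/2$ if $C_2$ is large.

Next, $|U''|\le C_1\sigma_k$. For $0<\lambda<C_1\sigma_k$, let $I(\lambda)\ge1$ be the number of integers $i\ge0$ with $2^i\le\rho$ and $\lambda<C_1\sigma_{2^ik}$. Then either $\rho<2^{I(\lambda)}$, or $\{|U''|>\lambda\}\subset\Omega_{2^{I(\lambda)}k}$. In both cases the integrand in Lemma~\ref{layer} is at most $CI(\lambda)$. So, for $|Y|\le k$,
$$
\int_Y\cN_\xi U''dv\le Ck\sum_{1\le2^i\le\rho}\sigma_{2^ik}\le Ck\Big(\sigma_k+2\sum_{k<j\le\rho k}\frac{\sigma_j}j\Big)\le Ck\Lambda .
$$
If $C_2$ is large, the set $\{\cN_\xi U''>C_2\Lambda/(2\delta)\}$ therefore has no subset $Y$ of measure $\delta k/2$. This proves \eqref{step1}.

\smallskip
\textbf{Step 2.} Let $\nu$ be the normalized measure on the unit sphere, and let $\varepsilon=4^{-n-2}$. Define
\begin{align*}
X_1&=\big\{z:\nu\{\xi:(z+\C\xi)\cap\Omega_m\ne\emptyset\}>\varepsilon\big\},\\
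X_2&=\big\{z:\nu\{\xi:\cN_\xi U_\xi(z)>C_2\Lambda/\delta\}>\varepsilon\big\},
\end{align*}
and $X=\Omega_l\cup X_1\cup X_2$. We claim that $|X|\le C\delta k$. We have $|\Omega_l|\le C(l-1)\le C\delta k$. By \eqref{step1} and Fubini's theorem, $|X_2|\le\delta k/\varepsilon$. If $n=1$, then $m=1$, so $\Omega_m$ and $X_1$ are empty.

Let $n\ge2$. Since $\nu\{1-|\xi_1|^2<t\}=t^{n-1}$ for $0<t\le1$, the directions $\xi$ for which $z+\C\xi$ meets $B(a,R)$ have measure at most $(R/|z-a|)^{2n-2}$. Let $a_1,\dots,a_{m-1}$ be the centres of the balls covering $\Omega_m$. For any $Y\subset X_1$ of finite measure,
$$
\varepsilon|Y|\le\sum_{i<m}\int_Y\frac{R^{2n-2}}{|z-a_i|^{2n-2}}\,dv(z)\le C(m-1)|Y|^{1/n}.
$$
Hence $|X_1|\le C(m-1)^{n/(n-1)}\le C\delta k$.

\smallskip
\textbf{Step 3.} Let $z\notin X$ and $t\ge1$. For all $\xi$ outside a set of measure $2\varepsilon$, the line $z+\C\xi$ misses $\Omega_m$ and $\cN_\xi U_\xi(z)\le C_2\Lambda/\delta$. For such $\xi$, the function $\phi(w)=\tilde f(z+w\xi)$ satisfies $\dbar\phi(w)=U_\xi(z+w\xi)$ on all of $\C$. Since $\rho^{-1}\le2\Lambda$, Lemma~\ref{line} gives
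$$
\frac1{t^2}\int_{|w|<t}|\tilde f(z+w\xi)-\tilde f(z)|\,dA(w)\le Ct\Lambda/\delta .
$$
Under the map $(w,\xi)\mapsto z+w\xi$, Lebesgue measure on $\Cn$ is the image of a constant multiple of $|w|^{2n-2}dA(w)\,d\nu(\xi)$. By Chebyshev's inequality, if $L=C_3\Lambda/\delta$ with $C_3$ large, then
$$
|\{y\in B(z,t):|\tilde f(y)-\tilde f(z)|>Lt\}|\le3\varepsilon|B(z,t)| .
$$
Now let $z,z'\notin X$ and $t=1+|z-z'|$. Apply the last estimate to $B(z,t)$ and to $B(z',2t)\supset B(z,t)$. Since $3\varepsilon(1+4^n)<1$, some $y\in B(z,t)$ lies in neither exceptional set. Consequently
\begin{equation}\label{coarse}
|\tilde f(z)-\tilde f(z')|\le3L(1+|z-z'|),\qquad z,z'\notin X .
\end{equation}

\smallskip
\textbf{Step 4.} We use McShane's extension formula. Define
$$
\re f_1(z)=\min\Big\{1,\ \inf_{y\notin X}\big(\re\tilde f(y)+3L|z-y|\big)\Big\},
$$
and define the imaginary part of $f_1$ in the same way. Then $f_1$ is bounded and $\Lip(f_1)\le6L$. By \eqref{coarse}, $|f_1-\tilde f|\le6L$ outside $X$. Put $f_2=(f-f_1)\chi_{X^c}$ and $f_3=(f-f_1)\chi_X$.

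If $B(a,1)\subset X$, then $f_2$ vanishes on $B(a,1)$. Otherwise $B(a,1)\subset B(z,2)$ for some $z\notin\Omega_l$. Then \eqref{mollify} and \eqref{three} give
$$
\|f_2\|_{L^2(B(a,1))}\le CG(f)(z)+CL\le C\sigma_l+CL\le C\Lambda/\delta .\qedhere
$$
\end{proof}

\section{Proof of Theorem~\ref{upper}}\label{proof-upper}

Let $0<\delta\le\frac12$, fix $k$, and decompose $f$ as in Theorem~\ref{decomp}. By Lemma~\ref{easy},
$$
\|H_{f_1}g\|+\|H_{\bar f_1}g\|+\|f_2g\|\le C\delta^{-1}\Lambda\|g\|,\qquad g\in F^2(\varphi).
$$
By Lemma~\ref{support}, there is a subspace $V$ of codimension at most $C_4\delta k$ on which
$$
\|f_3g\|\le\sqrt3\,\|H_{f_3}g\|\le\sqrt3\big(\|H_fg\|+\|H_{f_1}g\|+\|f_2g\|\big).
$$
Here $C_4$ does not depend on $\delta$. For $g\in V$ we obtain
$$
\|H_{\bar f}g\|\le\|H_{\bar f_1}g\|+\|f_2g\|+\|f_3g\|\le\sqrt3\,\|H_fg\|+C\delta^{-1}\Lambda\|g\| .
$$
Let $l=\lceil2\delta k\rceil$. Since $s_l(H_f)\le\sigma_l\le\Lambda/\delta$ by \eqref{three}, we have $\|H_fg\|\le2\delta^{-1}\Lambda\|g\|$ on a subspace $V'$ of codimension at most $l-1<2\delta k$.

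Now take $\delta=1/(C_4+2)$. Then $V\cap V'$ has codimension less than $k$, and so $s_k(H_{\bar f})\le C\Lambda=C\sigma_k^\#(\delta)$. \qed

\section{Proof of Theorem~\ref{lower}}\label{proof-lower}

In this section constants may also depend on $N$. Write $\sigma_k^\#(\frac12)=\alpha_k+\beta_k$, where
$$
\alpha_k=\frac1k\sum_{k^{1-1/n}/2\le j\le k}\sigma_j,\qquad\beta_k=\sum_{k<j\le k/\sigma_k}\frac{\sigma_j}j .
$$
By \eqref{count}, $\sigma_k\le2\alpha_k$. We will construct $f$ with $\|f\|_{L^\infty}\le C$ such that, for all $k\ge1$,
\begin{align}
|\{G(f)>C\sigma_k\}|&\le C(k-1),\label{goal1}\\
|\{|\partial_1\tilde f|>c(\alpha_k+\beta_k)\}|&\ge ck.\label{goal2}
\end{align}

Let us see why this is enough. Lemma~\ref{decay} and \eqref{goal1} give $s_k(H_f)\le C\sigma_k$. If $J$ is a large fixed integer, then \eqref{conj} and \eqref{goal2} show that $\{G(\bar f)>c\sigma^\#_{Jk}(\frac12)\}$ is not covered by $k-1$ balls of radius $R$. Hence $s_k(H_{\bar f})\ge c\sigma^\#_{Jk}(\frac12)$ by Lemma~\ref{cover}.

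A termwise comparison gives $\sigma_k^\#(\delta)\le J\sigma^\#_{Jk}(\delta/J)$. Moreover, $\sigma_k^\#(\delta')\le C_{\delta'}\sigma_k^\#(\frac12)$ for all $k$ and every $\delta'\le\frac12$. Indeed, with $m=\lceil k^{1-1/n}\rceil$, the left side has fewer than $m$ additional terms. Each is at most $(2/\delta')^N\sigma_m/k$ by regularity, and $m\sigma_m\le2k\alpha_k$ by \eqref{count}. So $s_k(H_{\bar f})\ge c_\delta\sigma_k^\#(\delta)$, and a constant multiple of $f$ has all the required properties.

The symbol will be $f=f_\alpha+f_\beta$. The function $f_\beta$, and also $f_\alpha$ when $n\ge2$, is a sum of compactly supported blocks. To each block we assign a ball that contains the $3$-neighbourhood of its support. We translate the blocks so that these balls are pairwise disjoint. Then every ball $B(z,3)$ meets the support of at most one block. By subadditivity, \eqref{goal1} may be checked for $f_\alpha$ and $f_\beta$ separately.

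\subsection{The function $f_\beta$}
Let $M_1=1$ and $M_{i+1}=M_i\lceil2/\sigma_{M_i}\rceil$. Put $\rho_i=(M_{i+2}/M_i)^{1/(2n)}$ and $\sigma(t)=\sigma_{\lceil t\rceil}$. Define
$$
b_i(z)=z_1\psi_i(|z|),\qquad\psi_i(r)=\int_{\max\{1,r\}}^{\rho_i}\sigma(M_iu^{2n})\frac{du}u\quad(r\le\rho_i),
$$
with $\psi_i(r)=0$ for $r>\rho_i$. We assign to $b_i$ the ball of radius $4\rho_i+3$. The function $f_\beta$ consists of $M_i$ translates of $b_i$ for each $i\ge1$. We place them so that, on their balls, $f_\alpha$ is holomorphic and
\begin{equation}\label{place}
|\partial_1f_\alpha|\le\sigma_{M_{i+1}}.
\end{equation}
This is automatic for $n\ge2$, and is arranged for $n=1$ in Section~\ref{one}.

Since $M_{i+1}/M_i\le3/\sigma_{M_i}$ and $\rho_i\le3/\sigma_{M_{i+1}}$,
$$
|b_i|\le\int_1^{\rho_i}\sigma(M_iu^{2n})\,du\le\sigma_{M_i}(M_{i+1}/M_i)^{1/(2n)}+\sigma_{M_{i+1}}\rho_i\le6 .
$$
The function $b_i$ is Lipschitz and $\partial_1b_i$ is real. With $r=|z|$,
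$$
|\dbar b_i|\le r|\psi_i'(r)|,\qquad\partial_1b_i\ge\psi_i(r)-r|\psi_i'(r)|,\qquad r|\psi_i'(r)|=\sigma(M_ir^{2n})\chi_{(1,\rho_i)}(r)
$$
almost everywhere. So $|\dbar b_i|>\sigma_k$ is possible only if $M_i<k$ and $M_ir^{2n}\le\min\{k,M_{i+2}\}$. By \eqref{local-dbar} and $M_{i+1}\ge2M_i$,
$$
|\{G(f_\beta)>C\sigma_k\}|\le C\sum_{i:\,M_i<k}\min\{k,M_{i+2}\}\le C(k-1).
$$

Given $k$, choose $i$ with $M_i\le k<M_{i+1}$, and let $r_*=(k/M_i)^{1/(2n)}\in[1,\rho_i]$. We have $M_{i+2}\ge M_{i+1}/\sigma_{M_{i+1}}\ge k/\sigma_k$, and therefore
$$
\psi_i(r_*)=\frac1{2n}\int_k^{M_{i+2}}\sigma(t)\frac{dt}t\ge\frac{\beta_k}{2n}.
$$
For $r>r_*$ we have $r|\psi_i'(r)|\le\sigma_k$. Hence $\partial_1b_i\ge\beta_k/(2n)-3\sigma_k$ for $r_*<|z|<4r_*$. By \eqref{place}, it follows that $|\partial_1\tilde f|\ge\beta_k/(2n)-4\sigma_k$ on $M_i$ disjoint shells with radii $2r_*$ and $3r_*$. Their total measure is at least $cM_ir_*^{2n}=ck$.

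Thus $|\{|\partial_1\tilde f|>c\beta_k\}|\ge ck$ whenever $\beta_k\ge16n\sigma_k$. For all other $k$ we have $\beta_k\le32n\alpha_k$. So \eqref{goal2} will follow once we construct $f_\alpha$ in such a way that
\begin{equation}\label{goal3}
|\{|\partial_1\tilde f|>c\alpha_k\}|\ge ck\qquad\text{for all }k.
\end{equation}
Notice that $\partial_1\tilde f(z)=\partial_1f(z)$ if $f$ is holomorphic on $B(z,1)$.

\subsection{The function $f_\alpha$ for $n\ge2$}
Fix an integer $d\ge2$ so large that $\tau=(2n+2)/(d-1)\le1/(2N)$, and let
$$
Q(\zeta)=1-\zeta_1^d-\dots-\zeta_n^d .
$$
Let $r\ge r_1$, where $r_1\ge8$ is a large constant. Define
$$
a_r(z)=\frac1{rQ(z/r)}\qquad\text{if }|z|<r^2\text{ and }r|Q(z/r)|\ge(1+|z|/r)^{d-1},
$$
and $a_r(z)=0$ otherwise. Then $|a_r(z)|\le(1+|z|/r)^{1-d}$, and so
\begin{equation}\label{size}
G(a_r)(z)\le C(1+|z|/r)^{1-d}.
\end{equation}

\begin{lemma}\label{fermat}
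If $r_1$ is large enough, the following hold for $r\ge r_1$.
\begin{itemize}
\item[(A)] $|\{G(a_r)>t\}|\le Cr^{2n-2}t^{-\tau}$ for all $t>0$.
\item[(B)] For $r^{-2}\le t\le1$, there is a subset of $B(0,2r)$ of measure at least $cr^{2n-2}/t$ at each point $z$ of which $a_r$ is holomorphic on $B(z,1)$ and $|\partial_1a_r(z)|\ge ct$.
\end{itemize}
\end{lemma}

\begin{proof}
(A) Let $T=(C/t)^{1/(d-1)}$, with $C$ as in \eqref{size}. If $T\ge r/2$, we use that the set lies in $B(0,r^2+3)$. Its measure is then at most $Cr^{4n}\le Cr^{2n-2}T^{2n+2}$, as required.

Let $T<r/2$ and $G(a_r)(z)>t$, and put $\zeta=z/r$. By \eqref{size}, $1+|\zeta|\le T$, so $B(z,3)\subset B(0,r^2)$. Since $a_r$ is not holomorphic on $B(z,3)$, this ball contains a point $y$ with $r|Q(y/r)|<(1+|y|/r)^{d-1}$. As $|\nabla Q(\zeta)|\le C(1+|\zeta|)^{d-1}$, we conclude that $\zeta$ belongs to
$$
W=\{\zeta:1+|\zeta|\le T,\ |Q(\zeta)|\le Cr^{-1}(1+|\zeta|)^{d-1}\}.
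$$
For large $r_1$, the set $W$ misses the ball $|\zeta|\le\frac12$, on which $|Q|\ge\frac34$. So at each point of $W$ with $S/2<1+|\zeta|\le S$, some coordinate satisfies $|\zeta_i|\ge cS$.

Fix $i$ and the other coordinates. On the resulting slice, the map $\zeta_i\mapsto Q(\zeta)$ is at most $d$-to-one and has real Jacobian at least $cS^{2d-2}$. Its values lie in a disc of radius $Cr^{-1}S^{d-1}$. So the slice has area at most $Cr^{-2}$. Integrating over the other coordinates and summing over dyadic $S\le2T$ gives $|W|\le Cr^{-2}T^{2n-2}$. We may assume $T\ge1$, since otherwise $W$ is empty. Hence $|rW|\le Cr^{2n-2}T^{2n+2}$, which proves (A).

(B) The functions $Q,\zeta_2,\dots,\zeta_n$ are holomorphic coordinates near the zero $\zeta^0=(1,0,\dots,0)$ of $Q$. So there is a $u_0\in(0,1)$ such that, for $0<u\le u_0$, the set
$$
W_u=\{\zeta\in B(\zeta^0,\tfrac12):u/2\le|Q(\zeta)|\le u\}
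$$
has measure at least $cu^2$. Suppose that $u\ge C_5/r$, where $C_5\ge1$ is large. For $z\in rW_u$ we then have $r|Q(\cdot/r)|\ge ru/2-C\ge3^{d-1}$ on $B(z,1)$. So $a_r$ is holomorphic there, and
$$
|\partial_1a_r(z)|=\frac{d\,|z_1/r|^{d-1}}{r^2|Q(z/r)|^2}\ge c(ru)^{-2}.
$$
Take $r_1\ge C_5/u_0$ and $u=\min\{u_0,C_5/(r\sqrt t)\}$. Then $u\ge C_5/r$, $(ru)^{-2}\ge ct$, and $u\ge u_0/(r\sqrt t)$. Thus $rW_u$ is the required set.
\end{proof}

Let $f_\alpha$ consist of one translate of $\sigma_{2^i}a_{r(i)}$ for each $i\ge0$, where $r(i)=r_12^{i/(2n-2)}$. The ball assigned to this block has radius $r(i)^2+3$. Clearly $|f_\alpha|\le1$. By \eqref{size}, only blocks with $2^i<k$ contribute to $\{G(f_\alpha)>C\sigma_k\}$. By Lemma~\ref{fermat}(A) and regularity, this set has measure at most
$$
C\sum_{2^i<k}2^i(\sigma_{2^i}/\sigma_k)^\tau\le C\sum_{2^i<k}2^i(k/2^i)^{1/2}\le C(k-1).
$$

To prove \eqref{goal3}, let $I=\{i\ge0:k^{1-1/n}/4<2^i\le k\}$ and
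$$
\lambda=\frac1k\sum_{i\in I}2^i\sigma_{2^i}\ge\alpha_k .
$$
The indices in $I'=\{i\in I:\sigma_{2^i}>\lambda/4\}$ carry at least half of this sum. For $i\in I'$ put $t_i=\lambda/(4\sigma_{2^i})<1$. Since $2^i\sigma_{2^i}\le k\lambda$,
$$
t_i\,r(i)^2\ge\frac{r_1^2\,2^{in/(n-1)}}{4k}\ge\frac{r_1^2}{64}\ge1 .
$$
So Lemma~\ref{fermat}(B) applies with $t=t_i$. It shows that $|\partial_1\tilde f|\ge c\lambda$ on a set of measure at least
$$
c\sum_{i\in I'}\frac{2^i}{t_i}=\frac{4c}\lambda\sum_{i\in I'}2^i\sigma_{2^i}\ge2ck .
$$

\subsection{The function $f_\alpha$ for $n=1$}\label{one}
We use translates of Xia's function~\cite{Xia23}, given by $h(z)=1/z$ for $|z|\ge1$ and $h(z)=0$ for $|z|<1$. Let
$$
f_\alpha(z)=\sum_{j\ge1}\sigma_jh(z+8^j).
$$
The series converges locally uniformly, and $|f_\alpha|\le C$. We have $G(f_\alpha)\le C\sigma_j$ on $B(-8^j,4)$, and $G(f_\alpha)=0$ outside these discs. This gives \eqref{goal1} for $f_\alpha$. Outside the closed unit discs about the points $-8^j$,
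$$
f_\alpha'(z)=-\sum_j\sigma_j(z+8^j)^{-2}.
$$
This tends to $0$ as $z\to\infty$ in the sector $|\arg z-\pi/2|<\pi/8$. We put the balls of $f_\beta$ in that sector, so far out that \eqref{place} holds. The sets used below lie outside the sector, so $f=f_\alpha$ on their $1$-neighbourhoods.

Fix $k$, and let $\lambda=\alpha_k=\frac1k\sum_{j\le k}\sigma_j$. Let $L\ge400$ be a large constant, and let $I=\{j\le k:64^j\le Lk\}$.

Suppose first that $\sum_{j\in I}\sigma_j\ge k\lambda/2$. Let $|\arg z|\le\pi/8$ and $\sqrt k\le|z|\le2\sqrt k$. Then $\re(z+8^j)^{-2}\ge|z+8^j|^{-2}/\sqrt2$ for all $j$. Hence $|f_\alpha'(z)|\ge c\lambda/L$, on a set of area $ck$.

Otherwise, the indices $j\le k$ with $j\notin I$ and $\sigma_j>\lambda/4$ satisfy $\sum\sigma_j\ge k\lambda/4$. For such $j$ let $t_j=10\sqrt{\sigma_j/\lambda}$, so that $5<t_j\le10\sqrt k\le8^j/2$. On the annulus $2<|z+8^j|<t_j$, the $j$th term of $f_\alpha'$ has modulus at least $\lambda/100$. For $i\ne j$ we have $|z+8^i|\ge c\max\{8^i,8^j\}$ there. So the other terms add up to at most
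$$
C\,64^{-j}\sum_{i\le j}\sigma_i\le C\lambda/L\le\lambda/200
$$
if $L$ is large. The annuli are disjoint, and their total area is at least $c\sum\sigma_j/\lambda\ge ck$. This proves \eqref{goal3} and completes the proof of Theorem~\ref{lower}. \qed

\section{Schatten classes and other ideals}\label{ideals}

Let $x\ne0$ be a non-negative non-increasing sequence. For an integer $L\ge1$ put
$$
(D_Lx)_k=x_{\lceil k/L\rceil},\qquad(D_{1/L}x)_k=x_{Lk}.
$$
Also put
$$
(Ax)_k=\frac1k\sum_{k^{1-1/n}/2\le j\le k}x_j,\qquad\hat x_k=\max_{j\le k}(j/k)^Nx_j .
$$
The sequence $\hat x/x_1$ is $N$-regular, and
\begin{equation}\label{majorant}
x\le\hat x\le\sum_{i\ge0}2^{-iN}D_{2^{i+1}}x .
\end{equation}
Applying Theorem~\ref{lower} to $\hat x/x_1$ and rescaling, we find an $f\in L^\infty$ with
\begin{equation}\label{realize}
s_k(H_f)\le\hat x_k,\qquad s_k(H_{\bar f})\ge c(Ax)_k\qquad(k\ge1).
\end{equation}

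\begin{proof}[Proof of Corollary~\ref{small-p}]
Constants may depend on $p$. Write $s_j=s_j(H_f)$. By \eqref{linear},
$$
k\,s_k(H_{\bar f})\le C\sum_{j\ge\delta k^{1-1/n}}s_j\min\{1,k/j\}.
$$
This proves the norm estimate in case (A).

In case (B), let $\gamma=(1-p)(n-1)/n=p/q-p>0$. Grouping into dyadic blocks shows that $(\sum_{j\ge y}s_j)^p\le C\sum_{j\ge y/4}j^{p-1}s_j^p$ for $y>0$. Therefore
$$
\sum_kk^{p/q-1}s_k(H_{\bar f})^p\le C\sum_jj^{p-1}s_j^p\sum_{k\le Cj^{n/(n-1)}}k^{\gamma-1}\le C\sum_js_j^p .
$$

In case (C), let $k_i=2^{2^i}$. For $k_i\le k<k_{i+1}$ we have
$$
k\,s_k(H_{\bar f})\le C\sum_{j\ge\delta\sqrt{k_i}}s_j\min\{1,k_{i+1}/j\}.
$$
Sum over $i$. For fixed $j$, the indices $i$ with $k_{i+1}\le j$ contribute at most $2s_j$. The remaining ones satisfy $j<k_{i+1}\le(j/\delta)^4$, so their number is bounded. The norm estimate follows.

For the converse, let $t_k=s_k(T)$ and take $N>1/p$. By \eqref{majorant}, $x\in\ell^p$ implies $\hat x\in\ell^p$. By \eqref{realize} and scaling, it suffices to find a non-increasing $x\in\ell^p$ with $(Ax)_k\ge c't_k$ for some $c'>0$ and all $k$. In case (A), take $x=(1,0,0,\dots)$.

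In case (B), let $m_i=\lceil2^{(i+1)(1-1/n)}\rceil$ and
$$
x=\sum_{i\ge0}\frac{2^it_{2^i}}{m_i}\chi_{[1,m_i]} .
$$
Then $\|x\|_{\ell^p}^p\le C\sum_i2^{ip/q}t_{2^i}^p<\infty$. For $2^i\le k<2^{i+1}$, \eqref{count} gives $k(Ax)_k\ge\frac12k^{1-1/n}2^it_{2^i}/m_i\ge ckt_k$.

In case (C), let $\varepsilon_i=\max\{kt_k:k_i\le k<k_{i+1}\}$ and
$$
x_j=t_1\chi_{\{1\}}(j)+\frac1j\sum_{i:\,j\le k_{i+1}}2^{-i}\varepsilon_i .
$$
Then $\|x\|_{\ell^1}\le t_1+C\sum_i\varepsilon_i<\infty$ and $(Ax)_1\ge t_1$. For $k_i\le k<k_{i+1}$ we have $k(Ax)_k\ge2^{-i}\varepsilon_i\,n^{-1}\log k\ge c\varepsilon_i\ge ckt_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{constant}]
Let $p'=p/(p-1)$. By \eqref{linear}, Hardy's inequality and its dual, $C_p\le C(p'+p)=Cp^2/(p-1)$. For the lower bound we use Theorem~\ref{lower} with $N=2$ and $\delta=\frac12$. It gives $C_p\ge c\|\sigma^\#\|_{\ell^p}/\|\sigma\|_{\ell^p}$ for every $2$-regular $\sigma\in\ell^p$.

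For $p\ge2$, take $L=\lceil e^p\rceil$ and $\sigma_j=L^{-1}\min\{1,(L/j)^2\}$. Then $\|\sigma\|_{\ell^p}\le C/L$ and $\sigma_1^\#\ge L^{-1}\log L\ge p/L$. So $C_p\ge cp$.

For $p<2$, take $\sigma_j=j^{-a}$ with $1/p<a<(1+1/p)/2$. As $k\to\infty$ we have $(A\sigma)_k/\sigma_k\to1/(1-a)>p'$, uniformly in $a$. Since $\|\sigma\|_{\ell^p}\to\infty$ as $a\to1/p$, we obtain $C_p\ge cp'$.
\end{proof}

A \emph{symmetric quasi-Banach sequence space} is a complete quasi-normed space $E$ of sequences with the following property: if $x\in E$ and the decreasing rearrangements satisfy $y^*\le x^*$, then $y\in E$ and $\|y\|_E\le\|x\|_E$. Let $\|D_t\|$ be the supremum of $\|D_tx\|_E/\|x\|_E$ over non-negative non-increasing $x\ne0$ in $E$. The Boyd indices are
$$
p_E=\lim_{L\to\infty}\frac{\log L}{\log\|D_L\|},\qquad q_E=\lim_{L\to\infty}\frac{\log L}{-\log\|D_{1/L}\|}.
$$
By submultiplicativity, $q_E=\infty$ exactly when $\|D_{1/L}\|=1$ for all $L$. By the Aoki-Rolewicz theorem, a series in $E$ converges if the quasi-norms of its terms decay geometrically. Since $\|D_2\|<\infty$, \eqref{majorant} shows that we can fix $N$ so that $x\in E$ implies $\hat x\in E$.

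\begin{proof}[Proof of Corollary~\ref{boyd}]
Constants may depend on $E$. With $s=(s_j(H_f))_j$, the right side of \eqref{linear} is at most the $k$th entry of $C\sum_{i\ge0}(2^{-i}D_{2^i}s+D_{2^{-i}}s)$. If $s\in E$, $p_E>1$ and $q_E<\infty$, this series converges in $E$. So the condition is sufficient.

Now suppose that the phenomenon holds for $S_E$. By \eqref{realize}, $Ax\in E$ for every non-negative non-increasing $x\in E$. It follows that $\|Ax\|_E\le C\|x\|_E$ for such $x$. Indeed, otherwise we could add up sequences $x^{(i)}$ with $\|x^{(i)}\|_E\le2^{-i}$ and $\|Ax^{(i)}\|_E\ge i$ and get a contradiction.

For $l\ge1$, let $A_l=\sum_{i=0}^l2^{-i}D_{2^i}$ and $J=2^{(l+1)n}$. Consider the cone of sequences $x=D_Jy$ with $y\in E$ non-negative and non-increasing. It is invariant under $A_l$ and $D_{2^l}$. On this cone, $A_lx\le4Ax$. For $k\le J$ this holds because $x_1=\dots=x_k$. For $k>J$ it holds because $k/2^{l+1}\ge k^{1-1/n}$ and
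$$
2^{-i}x_{\lceil k/2^i\rceil}\le\frac4k\sum_{k/2^{i+1}<j\le k/2^i}x_j,\qquad0\le i\le l.
$$
Since $A_l^2x\ge(l+1)2^{-l}D_{2^l}x$, we get $\|D_{2^l}x\|_E\le C2^l(l+1)^{-1}\|x\|_E$ on the cone, with $C$ independent of $l$. Fix $l$ with $C/(l+1)\le\frac12$. Iteration gives
$$
\|D_{2^{il}}y\|_E\le\|D_{2^{il}}D_Jy\|_E\le2^{i(l-1)}\|D_J\|\,\|y\|_E,\qquad i\ge1,
$$
and so $p_E>1$.

Finally, suppose that $q_E=\infty$. The numbers $\|\chi_{[1,J]}\|_E$ tend to infinity, since otherwise $E$ would contain $c_0$. Let $L_i=\lceil\exp4^i\rceil$, and choose $J_i$ with $\|\chi_{[1,J_i]}\|_E\ge L_i$. Choose non-negative non-increasing sequences $x^{(i)}$ with
$$
\|x^{(i)}\|_E=2^{-i},\qquad\|D_{1/(J_iL_i)}x^{(i)}\|_E\ge2^{-i-1}.
$$
Let $x=\sum_ix^{(i)}$ and $\sigma=c'\hat x$, where $c'>0$ is so small that $\sigma_1\le1$ and $\|\sigma\|_E\le1$. For $k\ge J_i$ we have $\sigma_k\le1/L_i$, and hence
$$
\sigma_k^\#(\tfrac12)\ge\sum_{k<j\le L_ik}\frac{\sigma_j}j\ge cc'4^ix^{(i)}_{L_ik}.
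$$
By Theorem~\ref{lower} and our assumption, $\sigma^\#(\frac12)\in E$. But restricting to the multiples of $J_i$ gives $\|\sigma^\#(\frac12)\|_E\ge cc'2^{i-1}$ for every $i$. This contradiction shows that $q_E<\infty$.
\end{proof}

\end{document}
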